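\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ua}{^{\,\uparrow}}
\newcommand{\da}{^{\,\downarrow}}
\newcommand{\ud}{^{\,\updownarrow}}
\newcommand{\half}[1]{\lfloor\tfrac{#1}{2}\rfloor}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Minimising subsets and supersets via an exact\\ Harris--Kleitman inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi(n,m)$ be the least possible number of subsets of $\{1,\ldots,n\}$ that are comparable to at least one of $m$ given subsets. Gowty, Horsley and Mammoliti determined $\Phi(n,m)$ by a recursion, which they proved using a generalised form of shifting. We give a short, self-contained proof of their theorem. One compression argument shows that an upset and a downset of given sizes have the largest intersection when they are initial segments of the lexicographic and colexicographic orders. The recursion then comes from deleting the first and last digits of a binary number. The method also yields their formula for $\Phi(n,m)$, and it answers their question of finding a concisely defined ordering of the subsets whose initial segments attain the minimum.
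\end{abstract}

\section{Introduction}

Throughout, $n$ is a nonnegative integer, $[n]=\{1,\ldots,n\}$, and $2^{[n]}$ is the power set of $[n]$. Given $\F\subseteq 2^{[n]}$, write $\F\ua$ for the family of subsets of $[n]$ that contain a member of $\F$, write $\F\da$ for the family of those contained in a member of $\F$, and put $\F\ud=\F\ua\cup\F\da$. The family $\F$ is an \emph{upset} if $\F=\F\ua$, a \emph{downset} if $\F=\F\da$, and \emph{convex} if $\F=\F\ua\cap\F\da$. For $m\in\{0,\ldots,2^n\}$, put
\[\Phi(n,m)=\min\bigl\{|\F\ud|:\F\subseteq 2^{[n]},\ |\F|=m\bigr\}.\]
Our purpose is to give a simple proof of the following theorem of Gowty, Horsley and Mammoliti \cite[Theorem 1.1]{GHM}.

\begin{theorem}\label{T:main}
If $n\leq 1$, then $\Phi(n,0)=0$ and $\Phi(n,m)=2^n$ for $1\leq m\leq 2^n$. If $n\geq 2$, then
\[\Phi(n,m)=
\begin{cases}
2\Phi(n-2,m)+m & \text{for $0\leq m\leq 2^{n-2}$,}\\
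2^n-s & \text{for $2^{n-2}<m\leq 2^n$,}
\end{cases}\]
where $s$ is the largest integer satisfying $0\leq s\leq 2^{n-2}$ and $\Phi(n,s)\leq 2^n-m$.
\end{theorem}

The idea is to forget that $\F\ua$ and $\F\da$ are generated by the same family, and to treat them as an arbitrary upset and downset with prescribed sizes. This more general problem is well suited to induction. For distinct finite sets $A$ and $B$ of positive integers, $A$ precedes $B$ in the \emph{lex order} if $\min(A\triangle B)\in A$, and $A$ precedes $B$ in the \emph{colex order} if $\max(A\triangle B)\in B$. For $u,d\in\{0,\ldots,2^n\}$, let $\cU_n(u)$ consist of the first $u$ subsets of $[n]$ in lex order and let $\cD_n(d)$ consist of the first $d$ in colex order. These are an upset and a downset respectively. Let
\[N_n(u,d)=|\cU_n(u)\cap\cD_n(d)|.\]

\begin{theorem}\label{T:exact}
If $\cU\subseteq 2^{[n]}$ is an upset of size $u$ and $\cD\subseteq 2^{[n]}$ is a downset of size $d$, then $|\cU\cap\cD|\leq N_n(u,d)$.
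\end{theorem}

A little more work gives two further results. It was shown in \cite[Theorem 1.4]{GHM} that $2^{[n]}$ has a total ordering whose initial segments all attain the minimum, and a concise definition of such an ordering was asked for in \cite[\S8]{GHM}. Here is one.

\begin{theorem}\label{T:order}
List $2^{[n]}$ once in lex order and once in colex order. Merge the lists into one sequence by taking $2^{\lceil n/2\rceil}$ terms from each in turn, and let $\F_m$ consist of the first $m$ sets to make their second appearance. Then $\F_m$ is convex and $|(\F_m)\ud|=\Phi(n,m)$ for each $m\in\{0,\ldots,2^n\}$. For each integer $k$ with $\frac n2\leq k<n$, the chain $\F_0\subsetneq\cdots\subsetneq\F_{2^n}$ includes both
\[\{A:[n-k]\subseteq A\subseteq[k]\}\quad\text{and}\quad\{A\subseteq[n]:A\cap[n-k]\neq\emptyset,\ A\cup[k]\neq[n]\}.\]
\end{theorem}

The two displayed families are the ones called $\cC_{n,2k-n}$ and $\cC^*_{n,2k-n}$ in \cite{GHM}, so Theorem~\ref{T:order} contains all of \cite[Theorem 1.4]{GHM}. We also recover the formula of \cite[Theorem 1.3]{GHM}. It involves functions $\delta_k$ on $\{0,\ldots,k\}$, given by $\delta_1(x)=x$ and, for $k\geq2$, by
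\begin{equation}\label{E:delta}
\delta_k(x)=
\begin{cases}
\frac12\delta_{\lfloor k/2\rfloor}(x) & \text{for $x<\half{k}$,}\\
\frac12+\frac12\delta_{\lceil k/2\rceil}(x-\half{k}) & \text{for $x\geq\half{k}$.}
\end{cases}
\end{equation}

\begin{theorem}\label{T:formula}
Put $\kappa=1$ for even $n$ and $\kappa=2$ for odd $n$. If $m\leq 2^n$ and $c$ are positive integers with $\kappa c(c-1)\leq m<\kappa c(c+1)$, then
\[\Phi(n,m)+m=2^{\lceil n/2\rceil}\Bigl(2c-1+2\delta_{2\kappa c}\bigl(m-\kappa c(c-1)\bigr)\Bigr).\]
\end{theorem}

The only earlier proof of Theorem~\ref{T:main} that we know of is the one in \cite{GHM}. There the lower bound in the first case is obtained by reducing to convex families, introducing shifts that exchange sets of possibly different sizes, proving that suitably minimal shifts enlarge neither $\F\ua$ nor $\F\da$, and analysing the shifted families in three cases. We use none of these steps. We do keep two easy ideas from \cite{GHM}, and prove them where they are needed: passing from $n$ to $n-2$ through the sets that contain $1$ and omit $n$ \cite[Lemma 2.3]{GHM}, and the symmetry that gives the second case of the recursion \cite[Lemma 2.1]{GHM}.

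Theorem~\ref{T:exact} is a best possible form of the inequality $|\cU\cap\cD|\leq ud/2^n$ of Harris \cite{Har} and Kleitman \cite{Kle}. Seymour \cite{Sey} used that inequality to bound pairs of incomparable families. Behague, Kuperus, Morrison and Wright \cite{BKMW} applied it to $\F\ua$ and $\F\da$ to get a quick proof that $\Phi(n,m)\geq\sqrt{2^{n+2}m}-m$. Their argument does not determine $\Phi(n,m)$ in general, and ours can be viewed as an exact version of it.

We are not aware of an earlier statement of Theorem~\ref{T:exact}, but the technique that proves it is standard. It is the codimension-one compression of Bollob\'as and Leader \cite{BL}, applied here to two families at once with a different order for each. Our description of the fully compressed families follows the usual argument, for which see Duffus, Howard and Leader \cite[\S2]{DHL}. Essentially the same pair of orders appears in the work of Felsner and Massow \cite{FM} on linear extensions of $2^{[n]}$ that are as far apart as possible.

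Section~\ref{S:prelim} records three counting facts about $N_n$, Section~\ref{S:comp} proves Theorem~\ref{T:exact}, and Section~\ref{S:main} completes the proof of Theorem~\ref{T:main}. No outside result is used. Theorems~\ref{T:order} and~\ref{T:formula}, which play no part in that proof, are treated in Section~\ref{S:extra}, and Section~\ref{S:conc} contains an example and a closing remark.

\section{Preliminaries}\label{S:prelim}

Both of our orders amount to counting in binary. The numbers of predecessors of a set $A$ in the lex and colex orders on $2^{[n]}$ are, respectively,
\[\lambda_n(A)=\sum_{i\in[n]\setminus A}2^{n-i}\qquad\text{and}\qquad\gamma(A)=\sum_{i\in A}2^{i-1}.\]
Thus $\cU_n(u)=\{A:\lambda_n(A)<u\}$ and $\cD_n(d)=\{A:\gamma(A)<d\}$. The involution $A\mapsto\{n+1-i:i\in[n]\setminus A\}$ interchanges $\lambda_n$ with $\gamma$ and upsets with downsets. So upsets and downsets play symmetric roles, and $N_n(u,d)=N_n(d,u)$. The arguments of $N_n$ are always understood to lie in $\{0,\ldots,2^n\}$.

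\begin{lemma}\label{L:count}
Let $n\geq2$ and $h=2^{n-1}$.
\begin{itemize}
\item[\textup{(i)}] $N_n(h,d)=\half{d}$ and $N_n(u,h)=\half{u}$.
\item[\textup{(ii)}] If $u,d\leq h$, then $N_n(u,d)=N_{n-2}(\half{u},\half{d})$.
\item[\textup{(iii)}] If $u+d\leq 2^n$, then there are $u',d'\leq h$ with $u'+d'=u+d$ and $N_n(u',d')\geq N_n(u,d)$.
\end{itemize}
\end{lemma}

\begin{proof}
Looking at the first and last binary digits, we see that
\[\lambda_n(A)<h\iff 1\in A\iff\gamma(A)\text{ is odd},\qquad
\gamma(A)<h\iff n\notin A\iff\lambda_n(A)\text{ is odd}.\]
This gives (i). In (ii), it shows that every set counted by $N_n(u,d)$ has the form $A=\{1\}\cup\{i+1:i\in P\}$ with $P\subseteq[n-2]$. Any set of this form has $\lambda_n(A)=2\lambda_{n-2}(P)+1$ and $\gamma(A)=2\gamma(P)+1$, so it is counted exactly when $\lambda_{n-2}(P)<\half{u}$ and $\gamma(P)<\half{d}$.

Part (iii) is trivial if $u,d\leq h$, so by symmetry suppose that $u>h>d$. Then $\lambda_n$ is odd on $\cD_n(d)$. As $h$ is even, exactly $\half{u-h}$ of the integers $h,\ldots,u-1$ are odd. Hence, by (i),
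\[N_n(u,d)\leq N_n(h,d)+\half{u-h}\leq\half{u+d-h}=N_n(h,u+d-h).\qedhere\]
\end{proof}

\section{Compression}\label{S:comp}

In this section we prove Theorem~\ref{T:exact}. For $i\in[n]$, the \emph{$i$-sections} of a family $\F\subseteq2^{[n]}$ are the families
\[\F^-=\{A:A\in\F,\ i\notin A\}\qquad\text{and}\qquad\F^+=\{A\setminus\{i\}:A\in\F,\ i\in A\}\]
on the ground set $[n]\setminus\{i\}$. Note that $\F$ is an upset exactly when both sections are upsets and $\F^-\subseteq\F^+$, and is a downset exactly when both are downsets and $\F^+\subseteq\F^-$.

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:exact}.}}]
We use induction on $n$. For $n\leq1$ the only possibility is $(\cU,\cD)=(\cU_n(u),\cD_n(d))$, so let $n\geq2$. Among the pairs $(\cU,\cD)$ of the given sizes that maximise $|\cU\cap\cD|$, take one of least \emph{weight} $\sum_{A\in\cU}\lambda_n(A)+\sum_{A\in\cD}\gamma(A)$.

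Fix $i\in[n]$. Replace each $i$-section of $\cU$ by the lex initial segment of $2^{[n]\setminus\{i\}}$ of the same size, and each $i$-section of $\cD$ by the colex initial segment of the same size. Initial segments of an order are nested, so we again have an upset and a downset. By induction, the quantity
\[|\cU\cap\cD|=|\cU^-\cap\cD^-|+|\cU^+\cap\cD^+|\]
has not decreased. Adding $i$ to two sets does not affect their order, so any actual change would have lowered the weight. Hence the $i$-sections were initial segments already, for every $i$.

If $\cU=\cU_n(u)$ and $\cD=\cD_n(d)$ we are done, so by symmetry suppose that $\cD\neq\cD_n(d)$. Two sets that are not complementary agree on some $i$, in the sense that both contain it or both omit it. As the $i$-sections of $\cD$ are initial segments, it follows that
\begin{equation}\label{E:inversion}
\text{if $A\notin\cD$, $B\in\cD$ and $\gamma(A)<\gamma(B)$, then $B=[n]\setminus A$.}
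\end{equation}
Take any $A\in\cD_n(d)\setminus\cD$ and any $B\in\cD\setminus\cD_n(d)$, so that $\gamma(A)<d\leq\gamma(B)$. By \eqref{E:inversion}, $A$ and $B$ are complementary. No set lies strictly between them in colex order, since by \eqref{E:inversion} it would also be the complement of $A$ or of $B$. So $\gamma(A)$ and $\gamma(B)$ are consecutive integers with sum $2^n-1$, which forces $A=[n-1]$, $B=\{n\}$ and $d=2^{n-1}$. As $A$ and $B$ were arbitrary, $\cD$ consists of $\{n\}$ and the proper subsets of $[n-1]$.

Now map $\emptyset$ to $[n-1]$, map $\{n\}$ to $[n]$, and map every other $S\in\cD$ to $S\cup\{n\}$. This sends the members of $\cD$ to distinct supersets outside $\cD$, and so it injects $\cU\cap\cD$ into $\cU\setminus\cD$. Therefore $|\cU\cap\cD|\leq\half{u}=N_n(u,d)$, by Lemma~\ref{L:count}(i).
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

Theorem~\ref{T:exact} allows us to express $\Phi$ in terms of $N_n$.

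\begin{lemma}\label{L:reduce}
For $0\leq m\leq2^n$ we have $\Phi(n,m)+m=\min\{u+d:N_n(u,d)\geq m\}$.
\end{lemma}

\begin{proof}
Call the minimum $t$. Decreasing $u$ by one decreases $N_n(u,d)$ by at most one, and likewise for $d$, so a minimising pair has $N_n(u,d)=m$. For this pair, $\F=\cU_n(u)\cap\cD_n(d)$ has size $m$ and $\F\ud\subseteq\cU_n(u)\cup\cD_n(d)$. Thus $\Phi(n,m)\leq t-m$.

Conversely, let $\F$ be any family of size $m$. Write $u=|\F\ua|$, $d=|\F\da|$ and $|\F\ua\cap\F\da|=m+e$, where $0\leq e\leq u$. Theorem~\ref{T:exact} gives $N_n(u,d)\geq m+e$, and hence $N_n(u-e,d)\geq m$. So $t\leq u+d-e=|\F\ud|+m$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:main}.}}]
For $n\leq1$ any two subsets of $[n]$ are comparable, which gives the stated values. Let $n\geq2$ and $h=2^{n-1}$.\smallskip

\noindent\textbf{Case 1.} Let $m\leq2^{n-2}$. Since $N_n(h,h)=2^{n-2}\geq m$, a minimising pair in Lemma~\ref{L:reduce} has $u+d\leq2^n$, and by Lemma~\ref{L:count}(iii) we may take $u,d\leq h$. So, by Lemma~\ref{L:count}(ii),
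\[\Phi(n,m)+m=\min\bigl\{u+d:u,d\leq h,\ N_{n-2}(\half{u},\half{d})\geq m\bigr\}.\]
This minimum is attained with $u$ and $d$ even, so it equals $2(\Phi(n-2,m)+m)$ by Lemma~\ref{L:reduce}, as required.\smallskip

\noindent\textbf{Case 2.} Let $m>2^{n-2}$. For $s\in\{0,\ldots,2^n\}$, the inequalities $\Phi(n,m)\leq2^n-s$ and $\Phi(n,s)\leq2^n-m$ say the same thing: there are families of sizes $m$ and $s$ such that no member of either contains a member of the other. Hence $2^n-\Phi(n,m)$ is the largest such $s$ with $\Phi(n,s)\leq2^n-m$. It is at most $2^{n-2}$, because $\Phi(n,m)\geq\Phi(n,2^{n-2})=3\cdot2^{n-2}$ by Case~1.
\end{proof}

\section{Proof of Theorems~\ref{T:order} and~\ref{T:formula}}\label{S:extra}

Both theorems come from locating a minimising pair in Lemma~\ref{L:reduce}. Let $L=2^{\lceil n/2\rceil}$, and call a pair $(u,d)$ \emph{$n$-balanced} if $|u-d|\leq L$ and $L$ divides at least one of $u$ and $d$.

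\begin{lemma}\label{L:balanced}
If $(u,d)$ is $n$-balanced and $u'+d'\leq u+d$, then $N_n(u',d')\leq N_n(u,d)$.
\end{lemma}

\begin{proof}
We use induction on $n$. As $N_n$ is nondecreasing in each argument, we may assume that $u'+d'=u+d$. For $n\leq1$ we have $N_n(u,d)=\max\{0,u+d-2^n\}$ for all pairs, so let $n\geq2$ and $h=2^{n-1}$. Taking complements of sets reverses both orders, so $N_n(2^n-u,2^n-d)$ equals the number of sets outside $\cU_n(u)\cup\cD_n(d)$. That is,
\[N_n(2^n-u,2^n-d)=2^n-u-d+N_n(u,d),\]
and similarly for $(u',d')$. The pair $(2^n-u,2^n-d)$ is also $n$-balanced, so we may assume that $u+d\leq2^n$. Then $u,d\leq h$, because $h$ is a multiple of $L$ and so cannot lie strictly between $u$ and $d$. By Lemma~\ref{L:count}(iii) we may assume that $u',d'\leq h$ too. Since $L$ is even, the pair $(\half{u},\half{d})$ is $(n-2)$-balanced and has sum $\half{u+d}\geq\half{u'}+\half{d'}$. Lemma~\ref{L:count}(ii) and induction finish the proof.
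\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:order}.}}]
For each $t$, the first $t$ terms of the merged sequence are made up of $\cU_n(u)$ and $\cD_n(d)$ for an $n$-balanced pair with $u+d=t$, and the sets that have appeared twice are those in $\cU_n(u)\cap\cD_n(d)$. The case $m=0$ is trivial, so let the $m$th repetition occur at term $t$. Then $\F_m=\cU_n(u)\cap\cD_n(d)$ is convex and $|(\F_m)\ud|\leq|\cU_n(u)\cup\cD_n(d)|=t-m$. The first $t-1$ terms give an $n$-balanced pair with sum $t-1$ at which $N_n$ equals $m-1$. So $\Phi(n,m)\geq t-m$ by Lemmas~\ref{L:reduce} and~\ref{L:balanced}, and hence $|(\F_m)\ud|=\Phi(n,m)$.

The two families displayed in the theorem are $\cU_n(u)\cap\cD_n(u)$ for $u=2^k$ and $u=2^n-2^k$. In each case $L$ divides $u$, so the family arises from the first $2u$ terms.
\end{proof}

To obtain the formula, we show that $\delta_k$ records where a lex initial segment sits in the colex list. Positions in a list are numbered from $1$. An immediate induction gives $\delta_k(0)=0$ and $\delta_k(k)=1$, so the first line of \eqref{E:delta} is also valid when $x=\half{k}$.

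\begin{lemma}\label{L:position}
If $1\leq k\leq2^j$, then the members of $\cU_j(k)$ occupy the positions $2^j\delta_k(1)<\cdots<2^j\delta_k(k)$ in the colex list of $2^{[j]}$.
\end{lemma}

\begin{proof}
For $k=1$ the only member is $[j]$, which comes last. Let $k\geq2$. For $A\subseteq[j-1]$ we have $\lambda_j(A)=2\lambda_{j-1}(A)+1$ and $\lambda_j(A\cup\{j\})=2\lambda_{j-1}(A)$. So the $j$-sections of $\cU_j(k)$ are $\cU_j(k)^-=\cU_{j-1}(\half{k})$ and $\cU_j(k)^+=\cU_{j-1}(\lceil\frac k2\rceil)$. They describe the first and second halves of the colex list respectively, and the result follows from \eqref{E:delta} by induction on $k$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:formula}.}}]
When $m=\kappa c(c-1)$, the claimed value is unchanged if $c$ is replaced by $c-1$. So we may instead choose $c$ such that $x=m-\kappa c(c-1)$ lies in $\{1,\ldots,2\kappa c\}$. Let $j=\lceil\frac n2\rceil$, and cut the colex list of $2^{[n]}$ into $b=2^{n-j}$ blocks of length $L=\kappa b$. From $\kappa c(c-1)<m\leq2^n=\kappa b^2$ we get $c\leq b$. Also $m\leq cL$: this is clear if $c=b$, and otherwise $m\leq\kappa c(c+1)\leq\kappa cb$.

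Since $\lfloor\lambda_n(A)/b\rfloor=\lambda_j(A\cap[j])$, a set $A$ is in $\cU_n(cL)$ exactly when $A\cap[j]\in\cU_j(\kappa c)$. By Lemma~\ref{L:position}, each block therefore contains $\kappa c$ members of $\cU_n(cL)$, in positions $L\delta_{\kappa c}(1),\ldots,L\delta_{\kappa c}(\kappa c)$ of the block. So the $m$th member to appear lies in block $c$ or $c+1$, and by \eqref{E:delta} its position in the whole list is
\[d=(c-1)L+2L\delta_{2\kappa c}(x).\]
Thus $N_n(cL,d)=m$ and $N_n(cL,d-1)=m-1$, and the pair $(cL,d-1)$ is $n$-balanced. Lemmas~\ref{L:reduce} and~\ref{L:balanced} give $\Phi(n,m)+m=cL+d$, which is the claimed value.
\end{proof}

\section{Conclusion}\label{S:conc}

The proof of Theorem~\ref{T:order} shows that $\Phi(n,m)$ is simply the number of distinct sets seen in the merged sequence by the time of its $m$th repetition. For $n=3$, with repetitions underlined, the sequence is
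\[123,\ 12,\ 13,\ 1\ \mid\ \emptyset,\ \underline{1},\ 2,\ \underline{12}\ \mid\ 23,\ \underline{2},\ 3,\ \underline{\emptyset}\ \mid\ \underline{3},\ \underline{13},\ \underline{23},\ \underline{123},\]
and we read off $\Phi(3,m)=5,6,7,8,8,8,8,8$ for $m=1,\ldots,8$. The families attaining $\Phi(n,m)$ are in general far from unique \cite[\S8]{GHM}, and our argument does not classify them. Describing the cases of equality in Theorem~\ref{T:exact} would be a natural first step towards doing so.

\end{document}
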